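\documentclass[11pt,letterpaper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setenumerate{label=(\roman*)}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\O}{\varnothing}
\DeclareMathOperator{\id}{id}

\title[The Lindenstrauss--Tzafriri problem on injective Banach lattices]
{The Lindenstrauss--Tzafriri problem on injective Banach lattices and
ranges of positive projections}
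\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a $\lambda$-injective Banach lattice, so that positive
operators into $X$ extend positively from sublattices with their norm
multiplied by at most $\lambda$. Must $X$ be lattice isomorphic to a
$1$-injective Banach lattice? Lindenstrauss and Tzafriri obtained a
uniform positive answer in finite dimensions, and Mangheni obtained one
for order continuous $X$. We prove that the answer is positive for
every $X$, with an isomorphism constant that is polynomial in
$\lambda$. It follows that the range of any positive projection on an
injective Banach lattice is isomorphic to a $1$-injective lattice. It
also follows that the $\lambda$-injective function lattices on a
probability space are, up to an equivalent norm, given by weighted
conditional expectations.
\end{abstract}

\maketitle

\section{Introduction}

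In \cite{LT}, J.\ Lindenstrauss and L.\ Tzafriri took up the following
problem. Let $\lambda\ge1$. A Banach lattice $X$ is
\emph{$\lambda$-injective} if, whenever $Y$ is a closed sublattice of a
Banach lattice $Z$, every positive operator $T\colon Y\to X$ has an
extension $\widetilde T\colon Z\to X$ such that:
\begin{enumerate}
\item $\widetilde T$ is positive, and
\item $\|\widetilde T\|\le\lambda\|T\|$.
\end{enumerate}
Any equivalent lattice norm on a $1$-injective lattice gives a
$\lambda$-injective lattice, for some $\lambda$. Are there other
examples? The purpose of this paper is to show that there are none
(Corollary~\ref{cor:LT}).

The problem is one about positive projections. Lotz \cite{Lotz} proved
that AL-spaces, and hence their $\ell_\infty$-sums, are $1$-injective.
Every Banach lattice is a sublattice of such a sum. Thus $X$ is
$\lambda$-injective for some $\lambda$ exactly when it is the range of a
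positive projection on an $\ell_\infty$-sum of AL-spaces. What is being
asked is whether, up to isomorphism, arbitrary positive projections
have any more ranges than contractive ones.

The model for the problem comes from Banach space theory. By the
theorem of Nachbin, Goodner and Kelley, the $1$-injective Banach spaces
are the spaces $C(Q)$ with $Q$ extremally disconnected, and it is a
classical question whether each injective Banach space is isomorphic to
one of these (see \cite{Zippin}). For Banach lattices the isometric
theory is richer, but equally complete. After the work of Lotz
\cite{Lotz} and Cartwright \cite{Cartwright}, Haydon \cite{Haydon}
identified the $1$-injective Banach lattices with spaces of sections of
bundles of AL-spaces over extremally disconnected compact spaces. Our
result makes this description valid, up to isomorphism, for all
$\lambda$. We make no claim about the Banach space question.

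Lindenstrauss and Tzafriri \cite{LT} proved that a finite-dimensional
$\lambda$-injective lattice is lattice isomorphic to a space
$(\ell_1^{n_1}\oplus\dots\oplus\ell_1^{n_k})_\infty$, with a constant
depending only on $\lambda$. Mangheni \cite{Mangheni} continued the
classification and showed, in particular, that an order continuous
$\lambda$-injective lattice is lattice isomorphic to an AL-space. The
general case is recorded as open in \cite{KusraevPre}, and we know of
no later solution. Its difficulty is that $X$ need have neither atoms
nor order continuous functionals. The fibres of the bundle must be
found although there are no basis vectors to sort into blocks and no
underlying measure.

Our method comes from Mu\~noz-Lahoz's proof of Wickstead's conjecture
\cite{ML}. There, a positive projection $P$ is compared with central
operators and is studied through the continuous family of probability
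measures $P^*\delta_t$ on a compact space. The space falls into classes
of bounded size, and near a class of maximal size the picture is rigid.
Here we compress the central operators of the ambient lattice by the
projection, which again yields a continuous family of probability
measures $q_t$. These may overlap partially, and overlapping is not
transitive, so no classes are given in advance. However, the norm of the
projection bounds the number of mutually separated regions that can be
close to one point. A maximality argument like that of \cite{ML} turns
this bound into an exact decomposition (Lemma~\ref{lem:cluster}). This
step is also akin to the construction of cross sections for group
actions \cite{Kechris}, and of maximal independent sets in Borel graphs
\cite{KST}.

The solution is derived from a structure theorem (Theorem~\ref{thm:main}),
which expresses the norm of $X$ through an operator with values in its
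center. From the same theorem we obtain a description of the
$\lambda$-injective lattices of measurable functions
(Proposition~\ref{prop:function}), and of the ranges of positive
projections on injective lattices (Proposition~\ref{prop:range}).

\subsection{Preliminaries and notation}

All Banach lattices are real and non-zero. Our references for the
general theory are \cite{AB,MN}.

Let $X$ be a Dedekind complete Banach lattice. Its center consists of
the operators $T$ with $\pm T\le c\id_X$ for some $c>0$. We identify it,
as a lattice and as an algebra, with $C(Q)$, where $Q$ is an extremally
disconnected compact Hausdorff space, and we write $gx$ for the action
of $g\in C(Q)$ on $x\in X$. The clopen subsets of $Q$ form a complete
Boolean algebra $\cA$, in which $\bigvee_iU_i$ is the closure of
$\bigcup_iU_i$. The functions $\one_U$, for $U\in\cA$, are the band
projections of $X$. The band $X_U=\one_UX$ is non-zero when $U\ne\O$. If
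$U_i\uparrow U$ in $\cA$, then $\one_{U_i}x\uparrow\one_Ux$ for every
$x\in X_+$. A \emph{partition} is always a finite partition into
non-empty clopen sets, which we call its \emph{cells}.

A subalgebra $\cB\subseteq\cA$ is \emph{complete} if it is closed under
the arbitrary suprema of $\cA$. In that case $C(\cB)$ denotes the closed
linear span of $\{\one_B:B\in\cB\}$. It is a Dedekind complete AM-space
with unit, and it contains the supremum and the infimum in $C(Q)$ of
each of its bounded subsets.

The regular operators from a vector lattice into $C(Q)$ form a Dedekind
complete vector lattice, governed by the Riesz--Kantorovich formulas.
Suprema and infima of monotone nets of operators are computed pointwise
on the positive cone. A positive operator $\Theta\colon X\to C(Q)$ has an
order continuous component $\Theta_{\mathrm n}$, with
$0\le\Theta_{\mathrm n}\le\Theta$, and by \cite[Theorem 1.59]{AB}
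\begin{equation}\label{eq:normal}
\Theta_{\mathrm n}x=\inf\Big\{\sup_\alpha\Theta x_\alpha:
0\le x_\alpha\uparrow x\Big\}\quad\text{for }x\in X_+.
\end{equation}

The following notion is used throughout.

\begin{defn}
A positive operator $\Theta\colon X\to C(Q)$ is \emph{$c$-norming} if,
for all $x\in X_+$, $U\in\cA$ and $a>0$,
\[
\Theta x\le a\ \text{ on }U\quad\Longrightarrow\quad\|\one_Ux\|\le ca.
\]
\end{defn}

Finally, we recall the isometric classification. It is due to Haydon
\cite{Haydon}; the formulation in terms of operators is Kusraev's
\cite{Kusraev}. A positive operator $\Phi$ is \emph{interval preserving}
if $\Phi[0,x]=[0,\Phi x]$ for all $x\ge0$.

\begin{thm}[Haydon, Kusraev]\label{thm:haydon}
A Banach lattice $X$ is $1$-injective if and only if both of the
following hold:
\begin{enumerate}
\item every increasing norm bounded net in $X_+$ has a supremum, and
\item there are a Dedekind complete AM-space with unit $\Lambda$ and a
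positive, order continuous, interval preserving operator
$\Phi\colon X\to\Lambda$ such that $\|x\|=\|\Phi|x|\|_\infty$ for all
$x\in X$.
\end{enumerate}
\end{thm}

Only the sufficiency of these conditions will be needed.

\section{The main theorem}

In this section we establish the following structure theorem.

\begin{thm}\label{thm:main}
There is an absolute constant $K$ with the following property. Let $X$
be a $\lambda$-injective Banach lattice. Then $X$ is Dedekind complete,
and there are a complete subalgebra $\cB\subseteq\cA$ and a positive
order continuous operator $\Phi\colon X\to C(\cB)$ satisfying:
\begin{enumerate}
\item $\Phi(gx)=g\,\Phi x$ for all $g\in C(\cB)$ and $x\in X$, and
\item $\|\Phi|x|\|_\infty\le\|x\|\le K\lambda^{53}\|\Phi|x|\|_\infty$ for
all $x\in X$.
\end{enumerate}
\end{thm}

No effort has been made to lower the exponent. From now until the end of
the proof, $X$ is a fixed $\lambda$-injective Banach lattice. Three
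general lemmas come first. The first one is well known.

\begin{lem}\label{lem:levi}
Every increasing norm bounded net $(x_\alpha)$ in $X_+$ has a supremum
$x$, and $\|x\|\le\lambda\sup_\alpha\|x_\alpha\|$. In particular, $X$ is
Dedekind complete.
\end{lem}
\begin{proof}
Extend $\id_X$ to a positive operator $E\colon X^{**}\to X$ with
$\|E\|\le\lambda$. The net converges weak$^*$ to its supremum $\xi$ in
$X^{**}$, and $\|\xi\|\le\sup_\alpha\|x_\alpha\|$. Put $x=E\xi$. Then
$x\ge Ex_\alpha=x_\alpha$ for all $\alpha$. If $y\in X$ is an upper
bound of the net, then $y\ge\xi$, so $y=Ey\ge x$.
\end{proof}

\begin{lem}\label{lem:stable}
Let $(\Theta_j)$ be a decreasing net of $c$-norming operators from $X$
to $C(Q)$. Then $(\inf_j\Theta_j)_{\mathrm n}$ is $\lambda^3c$-norming.
\end{lem}
\begin{proof}
In checking that an operator is norming, we may assume that the
inequality in the hypothesis is strict. Let $\Theta=\inf_j\Theta_j$ and
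$x\in X_+$.

Suppose that $\Theta x<a$ on $U$. Let $U_j$ be the closure of
$\{t\in U:(\Theta_jx)(t)<a\}$. These clopen sets increase, and their
union is dense in $U$ because $\Theta x=\inf_j\Theta_jx$. Since
$\|\one_{U_j}x\|\le ca$ for all $j$, Lemma~\ref{lem:levi} gives
$\|\one_Ux\|\le\lambda ca$. So $\Theta$ is $\lambda c$-norming.

Now suppose that $\Theta_{\mathrm n}x<a$ on $U$. Consider the clopen
sets $V\subseteq U$ for which some net $0\le x_\alpha\uparrow x$ has
$\Theta x_\alpha\le a$ on $V$ for all $\alpha$. By \eqref{eq:normal},
their union is dense in $U$. They form an upward directed family, since
two nets $(x_\alpha)$ and $(y_\beta)$ can be replaced by
$(x_\alpha\wedge y_\beta)$. For each such $V$ we have
$\|\one_Vx_\alpha\|\le\lambda ca$, whence $\|\one_Vx\|\le\lambda^2ca$ by
Lemma~\ref{lem:levi}. One more application of that lemma yields
$\|\one_Ux\|\le\lambda^3ca$.
\end{proof}

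The third lemma concerns only the Boolean algebra. Call a map
$N\colon\cA\to\cA$ a \emph{neighborhood map} if, for all $U,V\in\cA$,
\[
U\subseteq N(U)\qquad\text{and}\qquad
U\cap N(V)=\O\iff N(U)\cap V=\O .
\]
When $U\cap N(V)=\O$ we say that $U$ and $V$ are \emph{far apart}. A
neighborhood map preserves arbitrary suprema, because a set $V$ is
disjoint from $N(\bigvee_iU_i)$ if and only if $N(V)$ is disjoint from
every $U_i$, that is, if and only if $V$ is disjoint from every
$N(U_i)$. The iterates $N^r$ are again neighborhood maps.

\begin{lem}\label{lem:cluster}
Let $N$ be a neighborhood map and let $k\ge1$. Assume that $n\le k$
whenever $V_1,\dots,V_n\in\cA$ are pairwise far apart and
$N^2(V_1)\cap\dots\cap N^2(V_n)\ne\O$. Then there is a complete
subalgebra $\cB\subseteq\cA$ such that:
\begin{enumerate}
\item for every $U\in\cA$ there is $B\in\cB$ with
$U\subseteq B\subseteq N^3(U)$, and
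\item if $B_1,\dots,B_n\in\cB$ are pairwise disjoint and
$N(B_1)\cap\dots\cap N(B_n)\ne\O$, then $n\le k$.
\end{enumerate}
\end{lem}
\begin{proof}
For clopen sets $V\subseteq C$, write $N_C(V)=N(V)\cap C$. Call $C$ a
\emph{core} if $N_C(N_C(V))=N_C(V)$ for all clopen $V\subseteq C$.

We claim that every non-empty $U_0\in\cA$ contains a non-empty core.
Assume that it does not. Given a non-empty clopen set
$U_{j-1}\subseteq U_0$, we can then choose a clopen set
$V_j\subseteq U_{j-1}$ such that
\[
U_j=N_{U_{j-1}}(N_{U_{j-1}}(V_j))\setminus N(V_j)\ne\O .
\]
The sets $U_j$ decrease. For $l>j$ we have $V_l\subseteq U_j$, so $V_l$
and $V_j$ are far apart. Also,
$U_n\subseteq N^2(V_1)\cap\dots\cap N^2(V_n)$ for every $n$. This is
impossible when $n>k$, and the claim follows.

Take a maximal family $(C_i)$ of non-empty cores that are pairwise far
apart, and put $C=\bigvee_iC_i$. By the claim and maximality, $N(C)=Q$.
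Since the $C_i$ are far apart,
\[
N_C(V)=\bigvee_iN_{C_i}(V\cap C_i)\quad\text{for all clopen }
V\subseteq C,
\]
and therefore $C$ is itself a core. Let
\[
\cD=\{V\in\cA:V\subseteq C,\ N_C(V)=V\}.
\]
This family is closed under suprema. It is also closed under complements
relative to $C$, as $V\in\cD$ just says that $V$ and $C\setminus V$ are
far apart. Hence $\cD$ is a complete Boolean algebra with unit $C$, and
disjoint members of $\cD$ are far apart.

Next we spread $\cD$ over all of $Q$. Let $W_0\in\cA$ be non-empty.
Choose pairwise disjoint sets $V_1,\dots,V_n\in\cD$ for which
\[
W=W_0\cap N(V_1)\cap\dots\cap N(V_n)\ne\O,
\]
with $n$ as large as possible. This can be done, since $n=1$ is attained
with $V_1=C$, and $n\le k$ by assumption. Define
\[
h_W(V)=W\cap N(V\cap V_1)\quad\text{for }V\in\cD.
\]
The map $h_W$ preserves suprema and sends $C$ to $W$. It sends disjoint
sets $V,V'$ to disjoint sets: otherwise we could replace $V_1$ by the
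two sets $V\cap V_1$ and $V'\cap V_1$, against the maximality of $n$.

Take a maximal pairwise disjoint family of sets $W$ obtained in this
way. As $W_0$ was arbitrary, the supremum of the family is $Q$. Thus
\[
h(V)=\bigvee_Wh_W(V)
\]
defines a Boolean homomorphism $h\colon\cD\to\cA$ that preserves
arbitrary suprema and satisfies $h(C)=Q$ and $h(V)\subseteq N(V)$. Its
range $\cB$ is a complete subalgebra of $\cA$.

For (i), let $V=N_C(N(U)\cap C)$, which lies in $\cD$ because $C$ is a
core. The set $C\setminus V$ is disjoint from $N(U)$. Hence $U$ is
disjoint from $N(C\setminus V)$, and so from
$h(C\setminus V)=Q\setminus h(V)$. Therefore
$U\subseteq h(V)\subseteq N(V)\subseteq N^3(U)$.

For (ii), write $B_j=h(V_j)$. Replacing $V_j$ by
$V_j\setminus\bigcup_{l\ne j}V_l$ does not change $h(V_j)$, so we may
take the $V_j$ pairwise disjoint, and thus pairwise far apart. Since
$N(B_j)\subseteq N^2(V_j)$, the assumption gives $n\le k$.
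\end{proof}

We now bring in the projection. Let $S$ be the set of positive
functionals on $X$ of norm at most $1$. For $x\in X$, define
$\widehat x\in\ell_\infty(S)$ by $\widehat x(\varphi)=\varphi(x)$. For
$\varphi\in S$, let $L_1(\varphi)$ be the AL-space obtained by completing
$X/\{x:\varphi(|x|)=0\}$ under the norm $\varphi(|\cdot|)$. The canonical
map
\[
J\colon X\longrightarrow Z=\Big(\bigoplus_{\varphi\in S}
L_1(\varphi)\Big)_\infty
\]
is an isometric lattice embedding. Hence there is a positive operator
$P\colon Z\to X$ with $PJ=\id_X$ and $\|P\|\le\lambda$.

Each $f\in\ell_\infty(S)$ acts on $Z$ by coordinatewise multiplication;
call this operator $M_f$. Since $\pm PM_fJ\le\|f\|_\infty\id_X$, the
operator $PM_fJ$ is central. We thus have a positive operator
\[
\kappa\colon\ell_\infty(S)\to C(Q),\qquad\kappa(f)=PM_fJ,
\]
with $\kappa(\one_S)=\one_Q$. Applying $P$ to $\sum_lM_{f_l}Jx_l$ shows
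that
\begin{equation}\label{eq:basic}
\Big\|\sum_{l=1}^n\kappa(f_l)x_l\Big\|\le
\lambda\,\sup_{\varphi\in S}\sum_{l=1}^nf_l(\varphi)\varphi(x_l)
\end{equation}
for all $f_l\in\ell_\infty(S)_+$ and $x_l\in X_+$. Apart from
Lemma~\ref{lem:levi}, this inequality is all we shall use about $X$.

For $t\in Q$, let $q_t=\kappa^*\delta_t$. We regard $q_t$ as the finitely
additive probability measure on $S$ given by
$q_t(A)=\kappa(\one_A)(t)$. For fixed $A\subseteq S$, this is a
continuous function of $t$. Let $\Psi\colon X\to C(Q)$ be the positive
contraction
\[
\Psi x=\kappa(\widehat x).
\]
Fix the constants
\[
p=\lceil4\lambda^2\rceil,\qquad\eps=\frac1{2p},\qquad
c_1=\frac{8\lambda}{\eps^2},\qquad c_2=2\lambda^4pc_1.
\]
We relate two points of $Q$ when their measures have mass at least
$\eps$ in common:
\[
G=\{(s,t)\in Q\times Q:q_s(A)+q_t(S\setminus A)\ge\eps
\text{ for all }A\subseteq S\}.
\]
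The relation $G$ is closed, reflexive and symmetric. We write
$G(t)=\{s:(s,t)\in G\}$ and $G(U)=\bigcup_{t\in U}G(t)$. The latter set
is closed when $U$ is clopen.

The next two lemmas say that the single functional $x\mapsto(\Psi x)(t)$
controls the norm near $G(t)$, and that the norm can be recovered from
these local pieces.

\begin{lem}\label{lem:near}
Let $x\in X_+$ and $a>0$. There is $W\in\cA$ such that
$\|\one_Wx\|\le c_1a$, and such that $G(t)\subseteq W$ whenever
$(\Psi x)(t)\le a$.
\end{lem}
\begin{proof}
Let $A=\{\varphi\in S:\varphi(x)\le2a/\eps\}$, and let $W$ be the closure
of $\{s\in Q:q_s(A)>\eps/4\}$. If $(\Psi x)(t)\le a$, then
$q_t(S\setminus A)\le\eps/2$, because
$\one_{S\setminus A}\le\eps\widehat x/(2a)$. So $q_s(A)\ge\eps/2$ for
every $s\in G(t)$, and $G(t)\subseteq W$. Moreover, \eqref{eq:basic}
gives
\[
\|\one_Wx\|\le\frac4\eps\|\kappa(\one_A)x\|\le
\frac4\eps\cdot\lambda\cdot\frac{2a}\eps=c_1a.\qedhere
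\]
\end{proof}

Two cells $V,V'$ of a partition $\pi$ are called \emph{adjacent} if
$V\times V'$ meets $G$. Each cell is adjacent to itself. We denote by
$\pi(V)$ the union of the cells of $\pi$ adjacent to $V$.

\begin{lem}\label{lem:local}
Let $x\in X_+$, $U\in\cA$ and $a>0$. Suppose that for every $t\in U$
there is $W_t\in\cA$ with $G(t)\subseteq W_t$ and
$\|\one_{W_t}x\|\le a$. Then $\|\one_Ux\|\le2\lambda pa$.
\end{lem}
\begin{proof}
Since $G$ is closed and $Q$ is compact, each $t\in U$ has a clopen
neighborhood $O_t$ with $G(O_t)\subseteq W_t$. Cover $U$ by
$O_{t_1},\dots,O_{t_n}$. Let $\pi$ be a partition of $U$ each of whose
cells is contained in, or disjoint from, each $O_{t_j}$ and each
$W_{t_j}$. A cell $V$ lies in some $O_{t_j}$. Every cell adjacent to $V$
then meets $W_{t_j}$, and so lies in it. Hence
\begin{equation}\label{eq:star}
\|\one_{\pi(V)}x\|\le a\quad\text{for all }V\in\pi.
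\end{equation}

Let $V_1,\dots,V_p$ be pairwise non-adjacent cells of $\pi$, and let
$s_i\in V_i$. For $i<j$ we have $(s_i,s_j)\notin G$, so there is a
decomposition of $S$ into disjoint sets $A_{ij}$ and $A_{ji}$ with
$q_{s_i}(A_{ji})+q_{s_j}(A_{ij})<\eps$. The sets
$A_i=\bigcap_{j\ne i}A_{ij}$ are pairwise disjoint, and
$q_{s_i}(A_i)>1-p\eps=1/2$. By continuity, $\kappa(\one_{A_i})\ge1/2$ on
a clopen neighborhood $V_i'$ of $s_i$. Therefore, if $y_i\in X_{V_i'}$
are positive and of norm at most $1$, then \eqref{eq:basic} gives
\begin{equation}\label{eq:pwise}
\Big\|\sum_{i=1}^py_i\Big\|\le
2\Big\|\sum_{i=1}^p\kappa(\one_{A_i})y_i\Big\|\le2\lambda.
\end{equation}
Finitely many of the boxes $V_1'\times\dots\times V_p'$ cover
$V_1\times\dots\times V_p$, and there are finitely many choices of
$V_1,\dots,V_p$. Refining $\pi$ by the sides of all these boxes, we get a
partition $\sigma$ of $U$ with the following property: if $p$ cells of
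$\sigma$ lie in pairwise non-adjacent cells of $\pi$, then
\eqref{eq:pwise} holds for all positive vectors $y_1,\dots,y_p$ of norm
at most $1$ taken from the corresponding bands.

For $V\in\sigma$, let $S_V$ be the set of those $\varphi\in S$ such that
$\varphi(y)>1/(2\lambda)$ for some positive $y\in X_V$ with $\|y\|\le1$.
We claim that $\kappa(\one_{S_V})\ge1/2$ on $V$. If not, there are
$\eta>1/2$ and a non-empty clopen set $V'\subseteq V$ on which
$\kappa(\one_{S\setminus S_V})\ge\eta$. For a positive $y\in X_{V'}$ of
norm $1$, \eqref{eq:basic} would then give
\[
\eta\le\|\kappa(\one_{S\setminus S_V})y\|\le
\lambda\sup_{\varphi\notin S_V}\varphi(y)\le\frac12,
\]
which is absurd. By the claim and \eqref{eq:basic},
\begin{equation}\label{eq:sum}
\|\one_Ux\|\le2\Big\|\sum_{V\in\sigma}\kappa(\one_{S_V})\one_Vx\Big\|
\le2\lambda\sup_{\varphi\in S}\
\sum_{V\in\sigma,\ \varphi\in S_V}\varphi(\one_Vx).
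\end{equation}

Fix $\varphi\in S$. Let $\mathcal V$ consist of the cells of $\pi$ that
contain some $V\in\sigma$ with $\varphi\in S_V$. If $\mathcal V$ had $p$
pairwise non-adjacent members, we could choose vectors as in
\eqref{eq:pwise} with $\varphi(y_i)>1/(2\lambda)$ for all $i$. This would
give $p/(2\lambda)<2\lambda$, contrary to the choice of $p$. So a maximal
family of pairwise non-adjacent members of $\mathcal V$ has fewer than
$p$ elements, and every member of $\mathcal V$ is adjacent to one of
them. By \eqref{eq:star}, the last sum in \eqref{eq:sum} is at most $pa$.
\end{proof}

These two lemmas allow us to discard the part of $\Psi$ that lies outside
$G$, together with the part that is not order continuous. Below,
$\one_U\Theta\one_V$ stands for the operator
$x\mapsto\one_U\Theta(\one_Vx)$.

\begin{lem}\label{lem:theta}
There is an order continuous $c_2$-norming operator $\Theta$, with
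$0\le\Theta\le\Psi$, such that $\one_U\Theta\one_V=0$ whenever
$U,V\in\cA$ and $(U\times V)\cap G=\O$.
\end{lem}
\begin{proof}
For every partition $\pi$ of $Q$, define
\[
\Theta_\pi=\sum_{V\in\pi}\one_V\Psi\one_{\pi(V)}.
\]
Then $0\le\Theta_\pi\le\Psi$, and $\Theta_\pi$ decreases as $\pi$ is
refined. Suppose that $x\in X_+$ and $\Theta_\pi x\le a$ on $U$. Let
$t\in U$, and let $V$ be the cell containing $t$. Then
$\Psi(\one_{\pi(V)}x)(t)\le a$. Lemma~\ref{lem:near}, applied to
$\one_{\pi(V)}x$, provides a clopen set $W\supseteq G(t)$ with
$\|\one_{W\cap\pi(V)}x\|\le c_1a$. As $G(t)\subseteq W\cap\pi(V)$,
Lemma~\ref{lem:local} shows that $\|\one_Ux\|\le2\lambda pc_1a$.

Thus every $\Theta_\pi$ is $2\lambda pc_1$-norming. By
Lemma~\ref{lem:stable}, $\Theta=(\inf_\pi\Theta_\pi)_{\mathrm n}$ is
$c_2$-norming. Finally, let $(U\times V)\cap G=\O$, and choose $\pi$ so
that $U$ and $V$ are unions of cells. Then
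$0\le\one_U\Theta\one_V\le\one_U\Theta_\pi\one_V=0$.
\end{proof}

Fix such an operator $\Theta$. Given $U\in\cA$, consider the sets
$V\in\cA$ for which
\begin{equation}\label{eq:far}
\one_U\Theta\one_V=0\quad\text{and}\quad\one_V\Theta\one_U=0.
\end{equation}
This family is closed under taking clopen subsets and finite unions.
Since $\Theta$ is order continuous, it is also closed under suprema of
increasing nets. So it has a largest member, whose complement we call
$N(U)$. By construction, $V\cap N(U)=\O$ if and only if \eqref{eq:far}
holds, and this condition is symmetric in $U$ and $V$. The set
$V=U\setminus N(U)$ satisfies $\one_V\Theta\one_V=0$. As $\Theta$ is
norming, this forces $X_V=\{0\}$, so $V=\O$.

Hence $N$ is a neighborhood map, and two sets are far apart exactly when
they satisfy \eqref{eq:far}. Every clopen set that misses the closed set
$G(U)$ is far apart from $U$, by Lemma~\ref{lem:theta}. Therefore
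\begin{equation}\label{eq:NG}
N(U)\subseteq G(U)\quad\text{for all }U\in\cA.
\end{equation}

We next extend Lemma~\ref{lem:near} to the iterates of $N$. Put
$b_r=\lambda^{r-1}c_1^r$, and agree that the supremum of a positive
function over the empty set is $0$.

\begin{lem}\label{lem:iterate}
For every $r\ge1$ there is a positive operator $\Psi_r\colon X\to C(Q)$,
with $\|\Psi_r\|\le b_r$, such that
\[
\|\one_{N^r(U)}x\|\le\sup_{t\in U}(\Psi_rx)(t)\quad\text{for all }
x\in X_+\text{ and }U\in\cA.
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:near} and \eqref{eq:NG}, we can take $\Psi_1=c_1\Psi$.
Assume that $\Psi_r$ has been found. For each $y\in X_+$ with
$\|y\|\le1$, consider the positive operator
\[
R_y\colon\ell_\infty(S)\to C(Q),\qquad R_yf=\Psi_r(\kappa(f)y).
\]
The Riesz--Kantorovich formula and \eqref{eq:basic} give
\begin{align*}
(R_{y_1}\vee\dots\vee R_{y_n})\one_S
&=\sup\Big\{\Psi_r\Big(\sum_l\kappa(f_l)y_l\Big):
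f_l\ge0,\ \sum_lf_l=\one_S\Big\}\\
&\le\lambda b_r\one_Q.
\end{align*}
Consequently $R=\sup_yR_y$ exists, and $\|R\|\le\lambda b_r$.

We claim that, for $f\in\ell_\infty(S)_+$ and $U\in\cA$,
\begin{equation}\label{eq:dom}
\kappa(f)\le\sup_{t\in U}(Rf)(t)\quad\text{on }N^r(U).
\end{equation}
Indeed, suppose that $\kappa(f)\ge a>0$ on a non-empty clopen set
$V\subseteq N^r(U)$, and choose a positive $y\in X_V$ of norm $1$. Then
\[
a\le\|\one_{N^r(U)}\kappa(f)y\|\le\sup_{t\in U}(R_yf)(t)\le
\sup_{t\in U}(Rf)(t).
\]
Since $\kappa(f)$ is continuous, this proves \eqref{eq:dom}.

Define $\Psi_{r+1}x=c_1R\widehat x$, so that
$\|\Psi_{r+1}\|\le c_1\lambda b_r=b_{r+1}$. Let $x\in X_+$ and
$a>\sup_{t\in U}(R\widehat x)(t)$. By \eqref{eq:dom}, $\Psi x\le a$ on
$N^r(U)$. Lemma~\ref{lem:near} and \eqref{eq:NG} now give
$\|\one_{N^{r+1}(U)}x\|\le c_1a$, which completes the induction.
\end{proof}

It remains to verify the hypothesis of Lemma~\ref{lem:cluster}. Vectors
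carried by sets that are far apart behave like the unit vectors of
$\ell_\infty$, whereas vectors close to a common point can be made to
behave like those of $\ell_1$. There cannot be many that do both. Put
$k=2b_2c_2$.

\begin{lem}\label{lem:count}
If $V_1,\dots,V_n\in\cA$ are pairwise far apart and
$N^2(V_1)\cap\dots\cap N^2(V_n)\ne\O$, then $n\le k$.
\end{lem}
\begin{proof}
Let $W_0$ be the intersection in the statement. We choose non-empty
clopen sets $W_0\supseteq W_1\supseteq\dots\supseteq W_n$ and vectors
$y_1,\dots,y_n$ as follows. Since $\O\ne W_{i-1}\subseteq N^2(V_i)$, the
set $V_i\cap N^2(W_{i-1})$ is non-empty. Let $y_i$ be a positive vector
of norm $1$ in the corresponding band. By Lemma~\ref{lem:iterate}, the
supremum of $\Psi_2y_i$ over $W_{i-1}$ is at least $1$. So there is a
non-empty clopen set $W_i\subseteq W_{i-1}$ on which $\Psi_2y_i\ge1/2$.

Let $y=y_1+\dots+y_n$. On $W_n$ we have $\Psi_2y\ge n/2$, so
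$n\le2b_2\|y\|$. On the other hand, \eqref{eq:far} shows that
$\Theta y=\Theta y_i\le1$ on $V_i$. Thus $\Theta y\le1$ on the set
$V_1\cup\dots\cup V_n$, whose band contains $y$. Since $\Theta$ is
$c_2$-norming, $\|y\|\le c_2$.
\end{proof}

Let $\cB$ be the complete subalgebra that Lemma~\ref{lem:cluster}
associates with $N$ and $k$. Across disjoint members of $\cB$, the norm
is a maximum up to a constant: if $B_1,\dots,B_n\in\cB$ are pairwise
disjoint and $x_i\in X_{B_i}$ are positive, then
\begin{equation}\label{eq:M}
\Big\|\sum_{i=1}^nx_i\Big\|\le c_2k\max_i\|x_i\|.
\end{equation}
Indeed, $\Theta x_i\le\|x_i\|\one_{N(B_i)}$, and no point of $Q$ lies in
more than $k$ of the sets $N(B_i)$. So
$\Theta(\sum_ix_i)\le k\max_i\|x_i\|$ on all of $Q$, and \eqref{eq:M}
follows because $\Theta$ is $c_2$-norming.

The last lemma supplies the operator.

\begin{lem}\label{lem:phi}
There is an order continuous $\lambda^3c_2k$-norming operator
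$\Phi_0\colon X\to C(\cB)$ such that $\|\Phi_0\|\le b_3$ and
$\Phi_0(gx)=g\,\Phi_0x$ for all $g\in C(\cB)$ and $x\in X$.
\end{lem}
\begin{proof}
The space $C(\cB)$ is Dedekind complete and majorizes $C(Q)$. By
Kantorovich's extension theorem \cite[Theorem 1.32]{AB}, its identity map
extends to a positive projection $\rho\colon C(Q)\to C(\cB)$. This
projection fixes $\one_Q$, so it is contractive. Let $\Xi=\rho\Psi_3$.

The operator $\Xi$ is $1$-norming. To see this, let $x\in X_+$ and
suppose that $\Xi x<a$ on $U$. Let $O$ be the closure of
$\{t\in Q:(\Psi_3x)(t)<a\}$. By Lemma~\ref{lem:cluster}(i) there is
$B\in\cB$ with $O\subseteq B\subseteq N^3(O)$. Then
$\Psi_3x\ge a\one_{Q\setminus B}$, and applying $\rho$ gives
$\Xi x\ge a\one_{Q\setminus B}$. Hence $U\subseteq B\subseteq N^3(O)$,
and Lemma~\ref{lem:iterate} yields $\|\one_Ux\|\le a$.

We now pass to the diagonal of $\Xi$ with respect to $\cB$. For a
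partition $\pi$ of $Q$ into members of $\cB$, put
\[
\Xi_\pi=\sum_{B\in\pi}\one_B\,\Xi\,\one_B.
\]
These operators take values in $C(\cB)$, lie between $0$ and $\Xi$, and
decrease as $\pi$ is refined. Suppose that $x\in X_+$ and
$\Xi_\pi x\le a$ on $U$. For each $B\in\pi$ we have $\Xi(\one_Bx)\le a$
on $U\cap B$, so $\|\one_{U\cap B}x\|\le a$. By \eqref{eq:M},
$\|\one_Ux\|\le c_2ka$. Thus each $\Xi_\pi$ is $c_2k$-norming.

Let $\Phi_0=(\inf_\pi\Xi_\pi)_{\mathrm n}$. It is order continuous, it has
norm at most $b_3$, and it is $\lambda^3c_2k$-norming by
Lemma~\ref{lem:stable}. Its values lie in $C(\cB)$, by \eqref{eq:normal}
and the fact that $C(\cB)$ is closed under bounded suprema and infima.
Since $0\le\Phi_0\le\Xi_\pi$ for all $\pi$, we have
\[
\one_{Q\setminus B}\Phi_0\one_B=0=\one_B\Phi_0\one_{Q\setminus B}
\quad\text{for all }B\in\cB.
\]
Hence $\Phi_0(\one_Bx)=\one_B\Phi_0x$. By linearity and continuity, the
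same identity holds with any $g\in C(\cB)$ in place of $\one_B$.
\end{proof}

Put $\Phi=\Phi_0/b_3$. Taking $U=Q$ in the definition of a norming
operator, we obtain
\[
\|\Phi|x|\|_\infty\le\|x\|\le\lambda^3c_2kb_3\,\|\Phi|x|\|_\infty
\quad\text{for all }x\in X.
\]
Now $p\le5\lambda^2$, so $c_1=32\lambda p^2\le800\lambda^5$ and
$c_2\le8000\lambda^{11}$. Therefore
\[
\lambda^3c_2kb_3=2\lambda^6c_1^5c_2^2\le K\lambda^{53}
\]
for an absolute constant $K$, and Theorem~\ref{thm:main} is proved.

The following example shows that $\cB$ is not unique, and that it cannot
be read off from the isometric structure of $X$.

\begin{example}
Let $X$ be the lattice of measurable functions on $\R$ for which
\[
\|x\|=\sup_{u\in\R}\int_u^{u+1}|x(s)|\,ds<\infty.
\]
For $\theta\in\R$, let $I_n=[\theta+n,\theta+n+1)$ and define
\[
\Phi_\theta x=\sum_{n\in\mathbb Z}\one_{I_n}\int_{I_n}x(s)\,ds.
\]
Then $\|\Phi_\theta|x|\|_\infty\le\|x\|\le2\|\Phi_\theta|x|\|_\infty$. So
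$X$ is $2$-isomorphic to an $\ell_\infty$-sum of AL-spaces, and it is
$2$-injective. Each $\theta\in[0,1)$ gives a different algebra $\cB$,
namely the one generated by the intervals $I_n$.

However, no non-trivial band projection $\one_B$ satisfies
$\|x\|=\max\{\|\one_Bx\|,\|x-\one_Bx\|\}$ for all $x$. Indeed, some
interval of length $1$ meets both $B$ and its complement in sets of
positive measure, and on that interval the norm is the $L_1$-norm.
\end{example}

\section{The Lindenstrauss--Tzafriri problem and other consequences}

Together with the isometric classification, Theorem~\ref{thm:main}
settles the problem stated in the introduction.

\begin{cor}\label{cor:LT}
Every $\lambda$-injective Banach lattice $X$ has an equivalent lattice
norm $\|\cdot\|'$, with
\[
\|x\|'\le\|x\|\le K\lambda^{53}\|x\|'\quad\text{for all }x\in X,
\]
under which it is $1$-injective. Here $K$ is an absolute constant.
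\end{cor}
\begin{proof}
Take $\cB$ and $\Phi$ from Theorem~\ref{thm:main}, and set
$\|x\|'=\|\Phi|x|\|_\infty$. This is a lattice norm satisfying the stated
inequalities. We check the conditions of Theorem~\ref{thm:haydon}, with
$\Lambda=C(\cB)$. Condition (i) holds by Lemma~\ref{lem:levi}. For (ii),
it only remains to see that $\Phi$ is interval preserving.

Let $x\in X_+$, and let $f\in C(\cB)$ satisfy $0\le f\le\Phi x$. The
lattice $C(\cB)$ is the space of continuous functions on an extremally
disconnected compact space. On such a space, the bounded continuous
function $f/\Phi x$ extends continuously from the open set where
$\Phi x>0$. So $f=g\,\Phi x$ for some $g\in C(\cB)$ with
$0\le g\le\one_Q$. Then $0\le gx\le x$ and $\Phi(gx)=f$.
\end{proof}

For lattices of measurable functions the conclusion can be made
explicit. By a \emph{Banach function lattice} on a probability space
$(\Omega,\Sigma,\mu)$ we mean an order dense ideal of $L_0(\mu)$ with a
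complete lattice norm.

\begin{prop}\label{prop:function}
Let $X$ be a $\lambda$-injective Banach function lattice on a probability
space $(\Omega,\Sigma,\mu)$. Then there are a $\sigma$-algebra
$\mathcal F\subseteq\Sigma$ and a measurable function $w>0$ such that
\[
X=\{x\in L_0(\mu):\mathbb E(w|x|\mid\mathcal F)\in L_\infty(\mu)\}
\]
and, for all $x\in X$,
\[
\|\mathbb E(w|x|\mid\mathcal F)\|_\infty\le\|x\|\le
K\lambda^{53}\|\mathbb E(w|x|\mid\mathcal F)\|_\infty.
\]
\end{prop}
\begin{proof}
The center of $X$ is $L_\infty(\mu)$, and $\cA$ is the measure algebra of
$\mu$. Take $\cB$ and $\Phi$ from Theorem~\ref{thm:main}. The sets whose
classes lie in $\cB$ form a $\sigma$-algebra $\mathcal F$, and
$C(\cB)=L_\infty(\Omega,\mathcal F,\mu)$. The functional
$x\mapsto\int\Phi x\,d\mu$ is order continuous and strictly positive, so
it equals $x\mapsto\int wx\,d\mu$ for some measurable $w>0$. For
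$F\in\mathcal F$ and $x\in X$,
\[
\int_F\Phi x\,d\mu=\int\Phi(\one_Fx)\,d\mu=\int_Fwx\,d\mu.
\]
Hence $\Phi x=\mathbb E(wx\mid\mathcal F)$. This gives the norm estimates
and one of the inclusions.

Conversely, let $x\in L_0(\mu)_+$ have $\mathbb E(wx\mid\mathcal F)$
bounded. Choose $x_n\in X_+$ with $x_n\uparrow x$ almost everywhere. The
sequence is norm bounded, so it has an upper bound in $X$ by
Lemma~\ref{lem:levi}. Since $X$ is an ideal, $x\in X$.
\end{proof}

\begin{rem}
The earlier results can be read from Theorem~\ref{thm:main}. If $B$ is an
atom of $\cB$, then $\Phi$ is essentially scalar-valued on $X_B$, so
$X_B$ is an AL-space under $\|\cdot\|'$. When $\cB$ is atomic,
Lemma~\ref{lem:levi} shows that $(X,\|\cdot\|')$ is the $\ell_\infty$-sum
of these bands. This is the case if $X$ is atomic, and in finite
dimensions we recover the theorem of \cite{LT}. If $\cB$ is infinite,
then $X$ has a sublattice isomorphic to $\ell_\infty$. So $\cB$ is finite
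when the norm of $X$ is order continuous, and $X$ is then isomorphic to
an AL-space, as in \cite{Mangheni}. We claim no novelty for these special
cases.
\end{rem}

\section{On the ranges of positive projections}

We finish by restating the result in terms of projections. The range $Y$
of a positive projection $E$ on a Banach lattice $Z$ need not be a
sublattice. It is nevertheless a vector lattice in the inherited order,
with modulus $|y|_Y=E|y|$ (compare \cite[Lemma 4.1]{ML}). Since
$|y|\le E|y|$ for $y\in Y$, the formula $\|y\|_Y=\|E|y|\|$ defines a
lattice norm with
\[
\|y\|\le\|y\|_Y\le\|E\|\,\|y\|.
\]
We always regard $Y$ as a Banach lattice in this way.

\begin{prop}\label{prop:range}
Let $Z$ be a $\lambda$-injective Banach lattice, and let $E\colon Z\to Z$
be a non-zero positive projection. Then $E(Z)$ is lattice isomorphic to a
$1$-injective Banach lattice, with constant at most
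$K(\lambda\|E\|)^{53}$.
\end{prop}
\begin{proof}
By Corollary~\ref{cor:LT}, it is enough to show that $Y=E(Z)$ is
$\lambda\|E\|$-injective. Let $Y_0$ be a closed sublattice of a Banach
lattice $Z_0$, and let $T\colon Y_0\to Y$ be positive. As an operator
into $Z$, it has norm at most $\|T\|$. Hence it has a positive extension
$\widetilde T\colon Z_0\to Z$ with $\|\widetilde T\|\le\lambda\|T\|$. Then
$E\widetilde T\colon Z_0\to Y$ is a positive extension of $T$. For
$z\ge0$,
\[
\|E\widetilde Tz\|_Y=\|E\widetilde Tz\|\le\lambda\|E\|\,\|T\|\,\|z\|,
\]
and the norm of a positive operator is determined on the positive cone.
\end{proof}

\begin{cor}
For a Banach lattice $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is the range of a positive projection on every Banach lattice
that contains it as a closed sublattice;
\item $X$ is lattice isomorphic to the range of a positive projection on
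an $\ell_\infty$-sum of AL-spaces;
\item $X$ is lattice isomorphic to the range of a contractive positive
projection on an $\ell_\infty$-sum of AL-spaces;
\item $X$ is lattice isomorphic to a $1$-injective Banach lattice.
\end{enumerate}
\end{cor}
\begin{proof}
The embedding $J$ of Section 2 is defined for every Banach lattice. It
shows that (i) implies (ii), and that (iv) implies (iii). Clearly (iii)
implies (ii). An $\ell_\infty$-sum of AL-spaces is $1$-injective
\cite{Lotz}, so (ii) implies (iv) by Proposition~\ref{prop:range}.
Finally, under (iv) every positive operator into $X$ extends positively
from a closed sublattice. Extending $\id_X$ gives (i).
\end{proof}

\section*{AI disclosure}

This paper was written by an AI system, and its proofs have not been
formalized. The account of the literature on injective Banach lattices
was written from memory, without the original papers at hand. From that
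literature, the proofs use only Theorem~\ref{thm:haydon} and Lotz's
theorem on AL-spaces.

\end{document}
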